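\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label = (\roman*)}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{On the realization of GKM graphs in dimension $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
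\maketitle

\begin{abstract}
We determine which $4$-valent $T^2$-GKM graphs come from $8$-dimensional integer GKM manifolds. We assume, as is customary, that adjacent labels are coprime, and impose one further condition on the isotropy in codimension two, which holds for instance if the labels at each vertex contain a lattice basis. Such a graph is realizable if and only if it is orientable, its equivariant cohomology is free, and its second combinatorial Stiefel--Whitney class is integral. The realization can be chosen simply-connected. Thus the obstruction found by Goertsches, Konstantis and Zoller is the only one that is new in dimension $8$. The restriction on the dimension is sharp: in every even dimension from $10$ on we exhibit a graph that passes all these tests and is ruled out by symplectic $K$-theory.
\end{abstract}

\section{Introduction}

GKM theory, which goes back to Goresky--Kottwitz--MacPherson \cite{GKM}, translates a class of torus actions into combinatorics. The actions in question live on closed orientable manifolds without odd integral cohomology, and their orbits of dimension at most one form a finite union of $2$-spheres. Recording how these spheres meet, and with which weights they are rotated, produces the GKM graph of the action. Guillemin and Zara \cite{GZ} axiomatized the labelled graphs that one can expect to obtain. The realization problem asks which of these abstract GKM graphs really come from a manifold.

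For the torus $T^2$ the answer is known in dimension $6$. Goertsches, Konstantis and Zoller proved in \cite{GKZ6} that an effective $3$-valent graph is realizable if and only if its equivariant cohomology is free and its rational cohomology satisfies Poincar\'e duality. In any valence, the latter condition is equivalent to combinatorial orientability of the graph \cite{GKZor}. In \cite{GKZSW} the same authors discovered that these conditions no longer suffice in dimension $8$. They defined Stiefel--Whitney classes of abstract GKM graphs, observed that for a realizable graph these have to be reductions of integral classes, and found a $4$-valent graph for which this fails. This left open whether the list of obstructions in dimension $8$ was now complete, and what happens beyond. We are not aware of any general sufficient condition for the integer realization of $T^2$-graphs of valence greater than three.

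In this paper we show that the list is complete in dimension $8$. An effective $4$-valent $T^2$-GKM graph is the graph of an integer GKM manifold if and only if it is orientable, its equivariant cohomology is free, and its second Stiefel--Whitney class is integral; moreover the manifold can then be chosen simply-connected (Theorem \ref{thm:main}). We prove this under two assumptions on the labels. The first is the standing assumption of \cite{GKZSW} that adjacent labels are coprime. The second, Condition \eqref{eq:basis} below, concerns isotropy submanifolds of codimension two. It is void if there are none, and it holds whenever the labels at each vertex contain a basis of the weight lattice, as they do in the example of \cite{GKZSW}. The proof also explains what the Stiefel--Whitney obstruction measures: in the presence of the other conditions, it vanishes exactly if the $3$-valent subgraphs belonging to finite isotropy groups are orientable.

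As in \cite{GKZ6}, we begin with the thickening of the one-skeleton from \cite{GZ} and attach equivariant handles. In dimension $8$ one cannot avoid finite isotropy, and its strata may have codimension two and intersect each other. We close them up in Section \ref{sec:strata}, while keeping track of line bundles and of the second Stiefel--Whitney class. The result is a manifold with a free action on its boundary. The key point of Section \ref{sec:realization} is that freeness of the graph cohomology makes the homology of the $5$-dimensional orbit space of this boundary torsion-free. The classification of Smale and Barden then supplies a filling that creates no odd cohomology.

In Section \ref{sec:ten} we show that dimension $8$ is the last in which the criterion holds. For every $n\geq 5$ there is an $n$-valent graph which is orientable, has free cohomology with Poincar\'e duality over $\ZZ$ and integral total Stiefel--Whitney class, and yet is not realizable (Theorem \ref{thm:ten}). For $n=5$ it is the graph of $\CC P^5$ with three labels doubled. We do not settle the case of $4$-valent graphs violating one of our two assumptions, nor that of tori of higher rank.

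\section{GKM graphs and their faces}\label{sec:graphs}

Throughout, $T=S^1\times S^1$, and coefficients are integral unless specified. We write $R=H^*(BT)=\ZZ[x,y]$ and identify $R^2$ with the character group of $T$. By $H^*_T(Z)$ and $H_*^T(Z)$ we mean the cohomology and homology of the Borel construction $Z_T$. For a free action we identify them with those of $Z/T$.

\begin{defn}
A closed connected orientable $T$-manifold $M$ is an \emph{integer GKM manifold} if $H^{\odd}(M)=0$, the fixed point set is finite, and the orbits of dimension at most one form a finite union of invariant $2$-spheres. Its \emph{GKM graph} has the fixed points as vertices and these spheres as edges, each labelled by its weight.
\end{defn}

\begin{defn}
An \emph{(abstract) GKM graph} is a finite connected $n$-valent graph $\Gamma$ without loops, with labels $\alpha(e)\in R^2/\pm1$ on its edges, subject to the following conditions.
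\begin{enumerate}
\item The labels on the set $E_v$ of edges at a vertex $v$ are pairwise linearly independent.
\item For each edge $e$ from $v$ to $w$ there is a bijection $\nabla_e\colon E_v\to E_w$, fixing $e$ and inverse to the bijection of the reversed edge, with $\alpha(\nabla_ef)\equiv\pm\alpha(f)\bmod\alpha(e)$ for all $f\in E_v$.
\end{enumerate}
It is \emph{effective} if the labels at one, and hence at every, vertex generate $R^2$.
\end{defn}

We fix a connection $\nabla$ and a sign for each label. For $f\neq e$ let $\epsilon_f=\pm1$ be given by $\alpha(\nabla_ef)\equiv\epsilon_f\alpha(f)\bmod\alpha(e)$, and put $\eta(e)=-\prod_{f}\epsilon_f$. The graph is \emph{orientable} if the product of the $\eta(e)$ along every closed edge path is $1$. This does not depend on the choices \cite{GKZ6}. The \emph{equivariant cohomology} of $\Gamma$ is the graded $R$-algebra
\[
A=\Big\{(a_v)\in\bigoplus_{v}R\;\Big|\;a_v\equiv a_w\bmod\alpha(e)\text{ for every edge $e$ from $v$ to $w$}\Big\}.
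\]

Let $S_e$ be the $2$-sphere on which $T$ acts with weight $\alpha(e)$. Then $H_T^*(S_e)$ is the free $R$-module of pairs in $R^2$-congruent form, that is, of pairs $(g,h)\in R\oplus R$ with $g\equiv h\bmod\alpha(e)$. If $e$ joins $v$ and $w$, we may choose new signs $\tilde\alpha$ of the labels, separately at $v$ and at $w$, such that $\tilde\alpha(\nabla_ef)\equiv\tilde\alpha(f)\bmod\alpha(e)$ for all $f\in E_v$. Then
\[
\Big(\prod_{f\in E_v}(1+\tilde\alpha(f)),\ \prod_{f\in E_w}(1+\tilde\alpha(f))\Big)\in H^*_T(S_e),
\]
and the reduction of this class to $H_T^*(S_e;\ZZ_2)$ is independent of the choices \cite[Lemma 4.1]{GKZSW}.

\begin{defn}[\cite{GKZSW}]
The family of these reductions is the \emph{total Stiefel--Whitney class} $w(\Gamma)\in\bigoplus_eH^*_T(S_e;\ZZ_2)$. We call $w(\Gamma)$, or its degree two part $w_2(\Gamma)$, \emph{integral} if it is the reduction of an element of $A$.
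\end{defn}

In the notation of \cite{GKZSW}, being integral means lying in the image of the map $\Psi$. As in that paper we assume:
\begin{equation}\label{eq:coprime}
\text{No two adjacent labels are divisible by the same prime.}
\end{equation}
We collect what is known to be necessary for realizability.

\begin{prop}\label{prop:necessary}
Let $M$ be an integer GKM manifold whose graph $\Gamma$ satisfies \eqref{eq:coprime}. Then $H_T^*(M)\cong A$, so that $A$ is a free $R$-module and $H^*(M)\cong A/R^+A$. The restriction $H^*_T(M;\ZZ_2)\to\bigoplus_eH^*_T(S_e;\ZZ_2)$ is injective, $w(\Gamma)$ is integral, and $\Gamma$ is orientable.
\end{prop}

\begin{proof}
See \cite[Propositions 2.6 and 2.8, Lemma 3.1, Corollary 4.6]{GKZSW} and \cite[Corollary 2.24]{GKZ6}.
\end{proof}

From now on until the end of Section \ref{sec:realization}, $\Gamma$ is effective and $4$-valent and satisfies \eqref{eq:coprime}. For a nontrivial finite subgroup $H\subset T$, the edges whose labels vanish on $H$ form a subgraph which is preserved by $\nabla$. A $k$-valent component of such a subgraph will be called a \emph{$k$-face}. For $k\geq2$ the common kernel of its labels, its \emph{isotropy group}, is finite and can be computed at any one of its vertices. It is cyclic, since by \eqref{eq:coprime} it cannot contain $\ZZ_p\times\ZZ_p$. The $3$-faces correspond to isotropy submanifolds of codimension two.

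We call a label at a vertex $v$ \emph{essential} if the other three labels at $v$ do not generate $R^2$, that is, if they belong to a $3$-face. Our second assumption is:
\begin{equation}\label{eq:basis}
\text{At each vertex, the essential labels are part of a basis of }R^2.
\end{equation}
It implies that essential labels are primitive and that no vertex lies on more than two $3$-faces. If two labels at $v$ form a basis, then no other label at $v$ is essential, so \eqref{eq:basis} holds at $v$. We can now state the main result.

\begin{thm}\label{thm:main}
Let $\Gamma$ be an effective $4$-valent $T^2$-GKM graph satisfying \eqref{eq:coprime} and \eqref{eq:basis}. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is the GKM graph of an integer GKM manifold.
\item $\Gamma$ is the GKM graph of a simply-connected integer GKM manifold.
\item $\Gamma$ is orientable, $A$ is a free $R$-module, and $w_2(\Gamma)$ is integral.
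\item $\Gamma$ and all its $3$-faces are orientable, and $A$ is a free $R$-module.
\end{enumerate}
\end{thm}

If any three adjacent labels generate $R^2$, then \eqref{eq:coprime} and \eqref{eq:basis} hold and there are no $3$-faces. We obtain:

\begin{cor}
A $4$-valent $T^2$-GKM graph in which any three adjacent labels generate the weight lattice is realizable by a simply-connected integer GKM manifold if and only if it is orientable and its equivariant cohomology is free.
\end{cor}

\begin{rem}
The graph of \cite[Theorem 5.1]{GKZSW} has the labels $x,\,2y,\,x+y,\,x+2y$ at two of its vertices and $x,\,2y,\,x-y,\,x-2y$ at the other two, so it satisfies \eqref{eq:coprime} and \eqref{eq:basis}. It is orientable, has free cohomology, and is not realizable. Hence the condition on $w_2(\Gamma)$ cannot be omitted from (iii). By (iv), the reason is that its only $3$-face, formed by the edges labelled $x$, $2y$ and $x\pm2y$, is not orientable.
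\end{rem}

\section{The one-skeleton and its thickening}\label{sec:thickening}

Let $X$ be the $T$-space obtained by gluing the spheres $S_e$ at their poles according to $\Gamma$.

\begin{lem}\label{lem:skeleton}
We have $H_T^{\ev}(X)=A$, and for any coefficients $H_T^{\ev}(X)\to\bigoplus_eH^*_T(S_e)$ is injective. If $A$ is free, then $H_T^{\odd}(X)$ contains no nonzero element of finite order that is annihilated by both $x$ and $y$.
\end{lem}

\begin{proof}
The first two statements follow from the Mayer--Vietoris sequence, as the spheres are glued along fixed points and $H^{\odd}(BT)=0$; compare \cite[Lemma 3.1]{GKZSW}. For the last one it suffices to consider elements of prime order $p$. The Bockstein sequence identifies the kernel of $p$ on $H_T^{\odd}(X)$ with the quotient of $H_T^{\ev}(X;\ZZ_p)$ by $A/pA$. Suppose that $z\in H_T^{\ev}(X;\ZZ_p)$ is such that $a=xz$ and $b=yz$ lie in $A/pA$. Then $ya=xb$. As $A/pA$ is free over $\ZZ_p[x,y]$, there is $c\in A/pA$ with $a=xc$. Thus $x(z-c)=0$. Since $H_T^{\ev}(X;\ZZ_p)$ embeds in a free $\ZZ_p[x,y]$-module, we conclude that $z=c$.
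\end{proof}

We recall the thickening of $X$ from \cite{GZ,GKZ6}. For each vertex $v$ take the unit ball $B_v$ of $\bigoplus_{e\in E_v}\CC_{\alpha(e)}$. For $e\in E_v$, the unit circle of $\CC_{\alpha(e)}$ is an orbit with isotropy group $T_e=\ker\alpha(e)$. It has a thin tubular neighbourhood $T\times_{T_e}D(U_e)$ in $\partial B_v$, where $U_e$ is the sum of the other three weight spaces. The connection identifies the $T_e$-representations $U_e$ at the two ends of $e$: each summand is mapped to a summand by the identity or by complex conjugation, according to $\epsilon_f$. Using this identification we join the balls by the tubes $[0,1]\times (T\times_{T_e}D(U_e))$. Here and below corners are rounded without mention.

The result is a compact $8$-dimensional $T$-manifold $N_0$ with connected boundary. It has one-skeleton $X$ and deformation retracts onto it. If $\Phi$ is a face of valence at least two with isotropy group $H$, the corresponding component of $N_0^H$ is the thickening of $\Phi$.

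\begin{lem}\label{lem:thickening}
The manifold $N_0$ is orientable if and only if $\Gamma$ is, and likewise for the thickening of a face. The total equivariant Stiefel--Whitney class $w^T(N_0)$ restricts to $w(\Gamma)$ on the spheres $S_e$.
\end{lem}

\begin{proof}
Give the balls their complex orientations. The identification of the two ends of the tube of $e$ has degree $\prod_f\epsilon_f=-\eta(e)$ with respect to the boundary orientations. So the orientations extend across the tube if and only if $\eta(e)=1$, which proves the first claim. Over $S_e$, the tangent bundle of $N_0$ is the sum of $TS_e$ and three invariant plane bundles. After orienting them, their equivariant Euler classes are pairs $(\tilde\alpha(f),\tilde\alpha(\nabla_ef))\in H^2_T(S_e)$. The second claim follows, as in \cite[Theorem 4.4]{GKZSW}.
\end{proof}

By Lemma \ref{lem:skeleton}, integrality of $w_2(\Gamma)$ therefore means that $w_2^T(N_0)$ is the reduction of a class in $H_T^2(N_0)=A^2$. The next lemma is a variant of Edmonds' theorem on fixed point sets in spin manifolds \cite{Edmonds}.

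\begin{lem}\label{lem:edmonds}
If $\Gamma$ is orientable and $w_2(\Gamma)$ is integral, then every $3$-face is orientable.
\end{lem}

\begin{proof}
Let $F\subset N_0$ be the thickening of a $3$-face with isotropy group $H$. The cyclic group $H$ acts faithfully by rotations on the normal planes of $F$. If $|H|>2$, this orients the normal bundle. Let $H=\ZZ_2$ and consider a loop $S^1\to F$. Let $a\in H^1(S^1;\ZZ_2)$ be the pullback of $w_1(F)$, which is also that of $w_1$ of the normal bundle, and let $b$ generate $H^1(BH;\ZZ_2)$. Under the map $S^1\times BH\to(N_0)_T$, the class $w^T(N_0)$ pulls back to $(1+a)(1+a+b)(1+b)$, whose degree two part is $ab+b^2$. The reduction of any class in $H^2(S^1\times BH)$ is a multiple of $b^2$. Hence $a=0$.
\end{proof}

\section{Closing up the isotropy strata}\label{sec:strata}

In this section we assume that $\Gamma$ satisfies \eqref{eq:basis}, and that $\Gamma$ and its $3$-faces $\Phi_1,\dots,\Phi_m$ are orientable. Let $H_j$ be the isotropy group of $\Phi_j$. We enlarge $N_0$ step by step. At each stage $N$, we denote by $D_j$ the component of $N^{H_j}$ that contains the vertices of $\Phi_j$, and we put $D=\bigcup_jD_j$. Handles of two kinds will be used.

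Let $\gamma\subset\partial N/T$ be an embedded circle along which the isotropy group is a fixed cyclic group $H$. Its preimage is $T/H\times S^1$. The normal bundle of the preimage in $\partial N$ is induced from an orientable $H$-vector bundle $\xi$ of rank $4$ over $S^1$. In all cases below $\xi^H$ is orientable, being zero, all of $\xi$, or the normal bundle within some $\partial D_j$. The isotypical summands of complex type are orientable, and hence so is the only remaining one, that of the sign representation. Thus $\xi\cong S^1\times U$, where $U$ is a sum of two planes on which $H$ acts by rotations. Any choice of such an identification lets us attach a \emph{$2$-handle along $\gamma$}, namely $T\times_H(D^2\times D(U))$.

A \emph{cap} is a handle $T\times_H(D(U_0)\times D(U_1))$ attached along $T\times_H(S(U_0)\times D(U_1))$, where $H$ is cyclic and $U_0,U_1$ are oriented representations of dimensions $4$ and $2$.

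Handles of both kinds preserve orientability and connectedness of the boundary, and they do not change the one-skeleton. By the Thom isomorphism, their equivariant cohomology relative to the attaching region is $H^{*-2}(BH)$ and $H^{*-4}(BH)$ respectively. Cyclic groups have no odd integral cohomology, so at every stage
\begin{equation}\label{eq:even}
H_T^{\odd}(N,N_0)=0.
\end{equation}

The following observation will be needed twice.

\begin{lem}\label{lem:three}
Let $Z$ be a compact connected $T$-manifold whose one-skeleton is that of a GKM graph. Assume that $H^1(Z)=0$, that $H^2_T(Z)\to H_T^2(Z^T)$ is injective, and that $H^3_T(Z)=0$. Then $H^3(Z)=0$.
\end{lem}

\begin{proof}
Consider the Serre spectral sequence of $Z_T\to BT$. As there is a fixed point $v_0$, no differential hits the bottom row. Hence $H^2(Z)=H_T^2(Z)/R^2$, and $d_2\colon H^3(Z)\to R^2\otimes H^2(Z)$ is injective. An element in its image yields a relation $xa+yb\in R^4$ in $H_T^4(Z)$, where $a,b\in H^2_T(Z)$ may be assumed to vanish at $v_0$. Then $xa_v+yb_v=0$ at every vertex $v$, so $a_v=c_vy$ and $b_v=-c_vx$ with $c_v\in\ZZ$. If $e$ joins $v$ and $w$, both $(c_v-c_w)x$ and $(c_v-c_w)y$ are multiples of $\alpha(e)$, whence $c_v=c_w$. So $a=b=0$ and $d_2=0$.
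\end{proof}

We first treat the $3$-faces. For a single face our construction is a variant of the one in \cite{GKZ6}.

\begin{prop}\label{prop:threefaces}
By attaching $2$-handles and caps whose cores lie in $D$, one can enlarge $N_0$ to a manifold $N_1$ with the following properties.
\begin{enumerate}
\item Each $D_j$ is a closed simply-connected manifold in the interior of $N_1$ with $H^{\odd}(D_j)=0$. The stratum of each $2$-face contained in a $3$-face is a closed simply-connected $4$-manifold.
\item The restriction $H_T^2(N_1)\to H_T^2(N_0)=A^2$ is an isomorphism, and it is injective with coefficients in $\ZZ_2$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin by describing the orbit space of $D_j\subset N_0$. Let $S_j\subset D_j/T$ be the image of those points in the balls and tubes of $D_j$ at which one of the complex coordinates of $D_j$ vanishes. Near a vertex, $D_j$ is a sum $\CC^3$ of three weight spaces, on which $T$ acts through a subtorus of $T^3$ with quotient a circle. As the weights are pairwise independent, each coordinate circle of $T^3$ surjects onto this quotient. Hence $\CC^3/T$ arises from $\RR_{\geq0}^3\times S^1$ by collapsing the circles over the boundary of the orthant, and the pair $(D_j/T,S_j)$ looks like $(\RR^4,\RR^2)$. In the same way, a tube contributes $[0,1]\times(D^3,D^1)$. So $S_j$ is a compact connected surface with boundary, and $D_j/T$ is a disc bundle over it with orientable total space. Outside $S_j$ the isotropy group is $H_j$, and along each component of $\partial S_j$ it is constant. The components with isotropy larger than $H_j$ correspond to the $2$-faces in $\Phi_j$.

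By \eqref{eq:basis}, at most one of the three coordinate planes of $D_j$ at a vertex lies in another $D_k$. So we can choose a component $\gamma_j$ of $\partial S_j$ which is disjoint from all the other $D_k/T$. We attach a $2$-handle along every component of $\bigcup_j\partial S_j$ other than the $\gamma_j$, only once for a $2$-face common to two $3$-faces. Afterwards the manifolds $\partial D_j$ are pairwise disjoint. In $D_j/T$, each of these handles appears as an ordinary $2$-handle whose core is added to $S_j$. Therefore $D_j/T$ is now a disc bundle, with orientable total space, over a surface $S_j'$ whose only boundary circle is $\gamma_j$. Up to isomorphism there is just one such bundle over $S_j'$.

Embed $S_j'$ into $S^3$ as a disc with bands whose boundary is unknotted; a boundary connected sum of standard punctured tori or M\"obius bands will do. Push its interior slightly into $D^4$. Small circles around the bands bound disjoint standard discs in $D^4$ which pass underneath $S_j'$. Deleting neighbourhoods of these discs leaves a $0$-handle and one $1$-handle for each band, that is, the disc bundle over $S_j'$. Putting them back amounts to attaching $2$-handles along framed circles disjoint from $\gamma_j$. We attach equivariant $2$-handles along the corresponding circles in $\partial D_j/T$, using these framings on $U^{H_j}$. Now $D_j/T$ is a $4$-ball and $\gamma_j$ is an unknot in its boundary.

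Let $H\supseteq H_j$ be the isotropy group along $\gamma_j$. The orbifold $\partial D_j/T$ is the quotient of $S^3$ by the group $H/H_j$ of rotations about a great circle, and $\partial D_j$ is a principal $T/H_j$-bundle over this orbifold. Equivariant principal bundles with a torus as structure group are classified by equivariant cohomology in degree two \cite{LMS}. Over the $2$-connected space $S^3$ they are therefore all induced by homomorphisms into the structure group. It follows that $\partial D_j\cong T\times_HS(U_0)$ for an oriented $4$-dimensional representation $U_0$ of $H$. For the same reason, the oriented normal bundle of $\partial D_j$ is $T\times_H(S(U_0)\times U_1)$. So we can attach a cap, which closes up $D_j$ together with the $2$-face belonging to $\gamma_j$, if there is one. Doing this for all $j$ gives $N_1$.

Let $N'$ be the union of $N_0$ and the $2$-handles. Up to homotopy, $N'/T$ is a $2$-complex $P=\Gamma\cup P_1\cup\dots\cup P_m$, where $P_j\supset\Phi_j$ is contractible because $(D_j\cap N')/T$ is a ball. Two of the $P_j$ meet in a disjoint union of discs, given by the common $2$-faces and their cells, and no three of them meet. So $P$ is homotopy equivalent to a graph. Hence the coboundary $H^1(\Gamma;\Lambda)\to H^2(P,\Gamma;\Lambda)$ is onto for any coefficient group $\Lambda$. The orbit map identifies $H^2(P,\Gamma;\Lambda)$ with $H^2_T(N',N_0;\Lambda)$, as both are generated by the handles. Thus $H^2_T(N';\Lambda)\to H^2_T(N_0;\Lambda)$ is injective. Caps do not affect $H_T^2$, and surjectivity over $\ZZ$ follows from \eqref{eq:even}. This proves (ii). The same argument shows that $H^2_T(D_j)$ injects into $H^2_T(D_j\cap X)$, and so into $H_T^2(D_j^T)$.

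The thickening of a face has the same fundamental group as the face. A $2$-handle kills the class of its attaching circle, and a cap leaves the fundamental group of $D_j$ unchanged. Hence $\pi_1(D_j)=\pi_1(P_j)=1$. The stratum of a $2$-face is its thickening with one copy of $T/H\times D^2$ attached along the boundary, so it is simply-connected as well.

Finally we read the handles of $D_j$ backwards. The complement of the thickening in $D_j$ is built from the cap $T\times_HD(U_0)$ by attaching handles whose cores are oriented $2$-discs with cyclic isotropy. So $H^{\odd}_T(D_j\setminus X)=0$. As $D_j\cap X$ has codimension four in $D_j$, the restriction $H_T^3(D_j)\to H_T^3(D_j\setminus X)$ is injective, and thus $H_T^3(D_j)=0$. Lemma \ref{lem:three} gives $H^3(D_j)=0$. Since $D_j$ is a closed simply-connected $6$-manifold, this completes the proof of (i).
\end{proof}

The remaining handles may create new classes in degree two, so they have to be attached with more care.

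\begin{prop}\label{prop:closing}
By attaching $2$-handles, one can enlarge $N_1$ to a manifold $N$ with the following properties.
\begin{enumerate}
\item $T$ acts freely on $\partial N$, and $Y=\partial N/T$ is simply-connected.
\item For every subgroup $C\subset T$ of prime order, the components of $N^C$ are closed simply-connected manifolds without odd cohomology.
\item The restriction $H_T^2(N)\to A^2$ has a right inverse $s$ whose image contains $R^2$ and the equivariant Thom classes of all the $D_j$.
\end{enumerate}
If $w_2(\Gamma)$ is integral, one can achieve in addition that $w_2^T(N)$ is the reduction of a class in $s(A^2)$.
\end{prop}

\begin{proof}
The non-free orbits in $\partial N_1$ form one circle in $\partial N_1/T$ for each $2$-face that is not contained in a $3$-face. We attach a $2$-handle along each of these circles. This closes up the corresponding strata to simply-connected $4$-manifolds and makes the action on the boundary free. Then we attach $2$-handles along circles which generate the fundamental group of the $5$-dimensional orbit space of the boundary. A component of $N^C$ is now a point, a sphere $S_e$, the stratum of a $2$-face, or one of the $D_j$. So (i) and (ii) hold however the attaching maps are chosen. We use this freedom to obtain the other properties.

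Let $\tau_j\in H_T^2(N_1)=A^2$ be the Thom class of $D_j$. At a vertex of $\Phi_j$ its value is, up to sign, the essential label normal to $\Phi_j$, and at all other vertices it is zero. By \eqref{eq:basis} the $\tau_j$ are linearly independent modulo every prime, so they are part of a basis of $A^2$. Let $T'$ be the torus with character group $A^2$. Then
\[
\tau=(\tau_1,\dots,\tau_m)\colon T'\longrightarrow(S^1)^m
\]
is surjective on fundamental groups. Since $R^2$ is a direct summand of $A^2$, we may write $T'=T\times G$.

A $T$-equivariant principal $G$-bundle $\tilde N\to N$ defines a homomorphism
\[
s\colon A^2=H^2(BT')\longrightarrow H^2_{T'}(\tilde N)=H_T^2(N)
\]
which is the structure map on $R^2$. The class $s(a)$ is the equivariant Chern class of the line bundle $L_a$ associated with the character $a$. By \cite{LMS} and Proposition \ref{prop:threefaces}~(ii), there is such a bundle $\tilde N_1$ over $N_1$ for which $s$ is inverse to the restriction. Then $L_{\tau_j}$ is the line bundle of the cooriented submanifold $D_j$, so it has an invariant section which vanishes transversally and precisely along $D_j$. Together these sections form a $T'$-equivariant map $f\colon\tilde N_1\to\CC^m$, where $T'$ acts on $\CC^m$ through $\tau$. For (iii) it suffices to extend the bundle over each new handle in such a way that $f$ extends without new zeros.

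Consider the attaching region $T\times_H(S^1\times D(U))$ of a handle; it is disjoint from $D$. Over it the $G$-bundle is classified by an element of $H^2(S^1\times BH;\pi_1G)=\mathrm{Hom}(H,G)$. So it can be identified with $T'\times_H(S^1\times D(U))$, for a lift of $H$ to $T'$. As no component of $f$ vanishes there, $\tau$ is trivial on this lift. We may change the identification by $[t,\theta,u]\mapsto[t\lambda(\theta),\theta,u]$, for any loop $\lambda$ in $T'$. This multiplies the loop $\theta\mapsto f([1,\theta,0])$ in $(\CC^*)^m$ by $\tau\circ\lambda$, so we can make that loop null-homotopic. Using the resulting identification we attach $T'\times_H(D^2\times D(U))$ to the total space. Then $f$ extends as required, and dividing by $G$ gives the attachment of a $2$-handle to the base.

Now assume that $w_2(\Gamma)$ is the reduction of $a\in A^2$. By Lemmas \ref{lem:skeleton} and \ref{lem:thickening} and Proposition \ref{prop:threefaces}~(ii), the bundle $TN_1\oplus L_a$ has a spin structure over the Borel construction. The obstruction to extending a spin structure over a $2$-handle lies in $H^0(BH;\ZZ_2)=\ZZ_2$, and it is evaluated on the core disc $\{1\}\times D^2\times\{0\}$. If it is nonzero, we change the attaching map by a loop that rotates one of the two planes of $U$ once. This affects neither the core circle nor the trivialization of $L_a$ along it, and it changes the framing of the tangent bundle by the generator of $\pi_1(\mathrm{SO}(8))$. So the obstruction is removed, while $f$ still extends. In the end $w_2^T(N)$ is the reduction of $s(a)$.
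\end{proof}

\section{Realization in dimension $8$}\label{sec:realization}

We keep the assumptions of the previous section, and let $N$, $Y$ and $s$ be as in Proposition \ref{prop:closing}. It remains to fill in the boundary of $N$.

\begin{lem}\label{lem:localization}
Let $Z$ be a compact $T$-manifold such that, for every subgroup $C$ of prime order, $Z^C$ is a union of closed orientable manifolds without odd cohomology. Then $H_T^i(Z)$ is torsion-free for all large $i$.
\end{lem}

\begin{proof}
The $R$-module $H_T^*(Z)$ is finitely generated. So it suffices to show that every class $z$ with $pz=0$, for a prime $p$, is annihilated by a power of $R^+$. Let $C$ have order $p$. By Poincar\'e duality $H^*(Z^C)$ is torsion-free. Hence $H_T^*(Z^C)$ is a free $R$-module and $z$ restricts to zero on $Z^C$. For every point outside $Z^C$ there is a character which vanishes on its isotropy group but not on $C$. By the localization theorem \cite[Theorem 3.2.6]{AP}, $z$ is therefore annihilated by a product $e_C$ of characters that are nontrivial on $C$.

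The subgroups of order $p$ correspond to the $\ZZ_p$-rational points of the projective line. Modulo $p$, all zeros of $e_C$ are rational, and $C$ is not among them. So the polynomials $e_C$ have no common projective zero over the algebraic closure of $\ZZ_p$. Together with $p$ they thus generate an ideal that contains a power of $R^+$.
\end{proof}

\begin{lem}\label{lem:torsionfree}
If $A$ is free, then $H_T^3(N)$ and $H_2^T(N)$ are torsion-free.
\end{lem}

\begin{proof}
Suppose that $H_T^{\odd}(N)$ has torsion. By Lemma \ref{lem:localization} there is a nonzero torsion class of maximal odd degree, and this class is annihilated by $x$ and $y$. By \eqref{eq:even} it restricts nontrivially to $H_T^{\odd}(X)$, contradicting Lemma \ref{lem:skeleton}. The statement on homology follows by universal coefficients.
\end{proof}

\begin{lem}\label{lem:boundary}
The space $N_T$ is simply-connected, $H^3_T(N,\partial N)=0$, and there is an exact sequence
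\[
0\longrightarrow H_2(Y)\longrightarrow H_2^T(N)\longrightarrow\ZZ^m,
\]
in which the last map evaluates the Thom classes of the $D_j$.
\end{lem}

\begin{proof}
Every ball, tube, $2$-handle and cap of $N$ has the form $T\times_H(D(U^-)\times D(U^+))$. When $N$ is built up backwards, starting from $\partial N$, this piece is attached along $T\times_H(D(U^-)\times S(U^+))$. We always have $\dim U^+\geq2$, so $\pi_1(Y)\to\pi_1(N_T)$ is onto. If the piece meets $D$, then it does so in the part where the $U^+$-coordinate lies in a union of linear subspaces. After deleting $D$, it therefore retracts radially onto what remains of its attaching region. If it does not meet $D$, then $\dim U^+\geq4$. Hence $H_i^T(N\setminus D,\partial N)=0$ for $i\leq3$.

Next we remove the $D_j$ from $N$ one at a time. The manifold $D_j^\circ=D_j\setminus\bigcup_{k<j}D_k$ is connected. As $D_j$ is simply-connected, $H_1(D_j^\circ)$ is generated by the meridians of the components of the $D_j\cap D_k$. Each such component contains a vertex, where its meridian is a circle in the weight space of the label normal to $\Phi_k$. This label is primitive by \eqref{eq:basis}. So the meridian is the orbit of a circle subgroup of $T$, and it dies in the Borel construction. Thus $H_1^T(D_j^\circ)=0$.

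The Thom isomorphism and the sequences of triples now show that $H_3^T(N,\partial N)=0$ and that the Thom classes identify $H_2^T(N,\partial N)$ with $\ZZ^m$. Both remaining claims follow.
\end{proof}

We will use the following case of the classification of $5$-manifolds by Smale \cite{Smale} and Barden \cite[Theorem 2.2]{Barden}. If $Y$ and $Y'$ are closed simply-connected smooth $5$-manifolds with torsion-free second homology, then every isomorphism $H_2(Y)\to H_2(Y')$ that preserves $w_2$ is induced by a diffeomorphism.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (i). Proposition \ref{prop:necessary} shows that (i) implies (iii), and Lemma \ref{lem:edmonds} that (iii) implies (iv). Assume (iv), and construct $N$ as in Proposition \ref{prop:closing}. By Lemma \ref{lem:torsionfree} the integral Bockstein of $w_2^T(N)$ vanishes. So $w_2^T(N)$ is the reduction of an integral class, and restricting to $X$ we see that $w_2(\Gamma)$ is integral. We may therefore choose $N$ anew in such a way that $w_2^T(N)$ is the reduction of a class in $s(A^2)$. From this $N$ we construct the manifold required in (ii).

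The group $H_2^T(N)$ is free abelian, its dual is $H_T^2(N)$, and $s(A^2)$ is a direct summand of the latter. Let $K\subset H_2^T(N)$ be the annihilator of $s(A^2)$. Since the Thom classes of the $D_j$ lie in $s(A^2)$, Lemma \ref{lem:boundary} shows that $K$ is a direct summand of the free abelian group $H_2(Y)$. The class $w_2(Y)$ is the restriction of $w_2^T(N)$, so it vanishes on $K$.

Choose a basis of $K$ and extend it to a basis of $H_2(Y)$. Let $W$ be the boundary connected sum of one copy of $D^3\times S^3$ for each basis element of $K$, and of one $D^4$-bundle over $S^2$ for each further basis element $b$. We take this bundle to be trivial or nontrivial according to the value of $w_2(Y)$ on $b$. By the theorem of Smale and Barden we can identify $Y$ with $\partial W$ in such a way that $H_2(Y)\to H_2(W)$ is onto with kernel $K$. Note that $W$ is simply-connected, that $H_2(W,Y)=0$, and that $H^3(W)\to H^3(Y)$ is injective.

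The principal bundle $\partial N\to Y$ is classified by the restrictions of $x,y\in s(A^2)$, which vanish on $K$. It therefore extends to a principal $T$-bundle $\tilde W\to W$. We put
\[
M=N\cup_{\partial N}\tilde W.
\]
This is a closed connected orientable $8$-manifold with an effective $T$-action and one-skeleton $X$. Its Borel construction is simply-connected, and as there are fixed points, so is $M$. We have to prove that $H^3(M)=H^5(M)=0$.

The sequence of the pair $(M,N)$ gives $H_2^T(M)=H_2^T(N)/K$. So $H_T^2(M)$ restricts isomorphically onto $s(A^2)$, and hence onto $A^2$. Let $z\in H_T^3(M)$. We claim that $z|_Y$ pairs trivially with $H^2(Y)$. By Lemma \ref{lem:boundary} the map $H_T^2(N)\to H^2(Y)$ is onto, and $H_T^2(N)$ is the sum of $s(A^2)$ and the image of $H_T^2(N,N_0)$. A class in $s(A^2)$ extends from $Y$ to $W$, as does $z$, so their product vanishes on $[Y]$. The product of $z$ with a class in $H_T^2(N,N_0)$ lies in $H_T^5(N,N_0)$, which is zero by \eqref{eq:even}. This proves the claim. Since $H^3(Y)\cong H_2(Y)$ is torsion-free, we get $z|_Y=0$, and therefore $z|_W=0$. But $H_T^3(M,\tilde W)=H_T^3(N,\partial N)=0$, so $z=0$. Lemma \ref{lem:three} now gives $H^3(M)=0$.

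Consequently $H_3(M)$ is finite, say of order $h$. It is isomorphic both to $H^5(M)$ and to the torsion subgroup of $H^4(M)$. In the Serre spectral sequence of $M_T\to BT$ the rows $1$, $3$ and $7$ vanish, so
\[
E_\infty^{2i,4}=\operatorname{coker}\big(d_2\colon R^{2i-2}\otimes H^5(M)\to R^{2i}\otimes H^4(M)\big).
\]
The source of $d_2$ has order $h^i$, and the torsion subgroup of its target has order $h^{i+1}$. Hence $E_\infty^{2i,4}$ contains a finite subgroup of order at least $h$, for every $i$.

On the other hand, $E_\infty^{2i,4}$ is a subgroup of $H_T^{2i+4}(M)/F$, where $F=R^{2i+4}+R^{2i+2}\cdot H_T^2(M)$. As $H^{\odd}(M;\QQ)=0$, the kernel of the restriction $H_T^{2i+4}(M)\to A^{2i+4}$ consists of torsion classes. For large $i$ it is thus zero, by Lemma \ref{lem:localization}. The image of $F$ is the part of degree $2i+4$ of the submodule generated by $A^0$ and $A^2$. This submodule is a direct summand of the free graded module $A$. So $H_T^{2i+4}(M)/F$ is torsion-free for large $i$. We conclude that $h=1$, and $M$ is an integer GKM manifold.
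\end{proof}

\begin{rem}
Our method does need some condition like \eqref{eq:basis}. If the Thom classes of the $3$-faces are not part of a basis of $A^2$, then in any realization the orbit space of the free part has nonzero first homology. It cannot then be obtained by filling in a simply-connected $5$-manifold as above. We do not know whether further obstructions occur in this situation.
\end{rem}

\section{Non-realizability in dimension $10$ and higher}\label{sec:ten}

\begin{thm}\label{thm:ten}
For every $n\geq5$ there is an orientable $n$-valent $T^2$-GKM graph $\Gamma$ with the following properties.
\begin{enumerate}
\item Adjacent labels are coprime, and the labels at each vertex contain a basis of $R^2$.
\item $A$ is a free $R$-module, and $A/R^+A$ satisfies Poincar\'e duality over $\ZZ$ in dimension $2n$.
\item The total Stiefel--Whitney class $w(\Gamma)$ is integral.
\item $\Gamma$ is not the GKM graph of an integer GKM manifold.
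\end{enumerate}
\end{thm}

The obstruction is the following one. It adapts the use of symplectic $K$-theory to restrict the degrees of self-maps of quaternionic projective spaces, see \cite{FG}.

\begin{lem}\label{lem:symplectic}
Let $Z$ be a connected finite complex whose cohomology is torsion-free and concentrated in even degrees, and assume that $\Sq^2$ vanishes on $H^6(Z;\ZZ_2)$. If $t\in H^2(Z)$ and $u\in H^4(Z)$ satisfy $t^2=4u$, then $u^2$ is divisible by $2$.
\end{lem}

\begin{proof}
Since $H_1(Z)=0$, the plus construction allows us to assume that $Z$ is simply-connected. We may then assume that it has only even cells, and finally that it has dimension at most $8$. By the hypothesis on $\Sq^2$, the quotient of $Z$ by its $4$-skeleton is homotopy equivalent to a wedge of $6$-spheres and $8$-spheres.

A stable symplectic bundle on $Z$ with $\ch_2=0$ is trivial on the $4$-skeleton, and hence is pulled back from this wedge. The forgetful map $\widetilde{KSp}\to\widetilde K$ is zero for $S^6$, and its image has index two for $S^8$. So for such a bundle $\ch_4$ lies in $2H^8(Z)$.

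As $Z$ has only even cells, there is $\xi\in\widetilde K(Z)$ with $c_1(\xi)=0$ and $\ch_2(\xi)=u$. By Newton's formula, $\ch_4(\xi)=(u^2-2c_4(\xi))/12$. Let $L$ be the line bundle with $c_1(L)=t$, and put $\zeta=L-1-2\xi$. The class $\zeta+\bar\zeta$ is symplectic, with
\[
\ch_2(\zeta+\bar\zeta)=t^2-4u=0,\qquad
\ch_4(\zeta+\bar\zeta)=\frac{t^4}{12}-\frac{u^2-2c_4(\xi)}{3}=u^2+\frac23c_4(\xi).
\]
Hence $3u^2+2c_4(\xi)\in6H^8(Z)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ten}]
We start with $n=5$. Let $a_1=x$, $a_2=y$, $a_3=x+y$, and let $\Gamma$ be the complete graph on the six vertices $\pm a_i$. Label the edge between $v$ and $w$ by $v-w$ if $w\neq-v$, and by $4v$ if $w=-v$. Up to sign, the labels at the vertices are
\[
\begin{array}{llllll}
\pm a_1: & x+y, & x-y, & 2x+y, & y, & 4x,\\
\pm a_2: & x+y, & x-y, & x+2y, & x, & 4y,\\
\pm a_3: & 2x+y, & y, & x+2y, & x, & 4(x+y).
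\end{array}
\]
They are pairwise independent at each vertex and satisfy (i).

At a vertex $v$ we use the signs $v-q$ and $4v$. Along the edge from $v$ to $w\neq-v$ there are the congruences $4v\equiv4w$, $v+w\equiv w+v$, and $v-q\equiv w-q$ for $q\neq\pm v,\pm w$. Along the edge from $v$ to $-v$, the other four labels are carried to their negatives. This defines a connection. In both cases the label of the edge itself changes sign, and so does an even number of the others. Hence the corresponding orientations of the balls $B_v$ extend across all tubes, and $\Gamma$ is orientable by Lemma \ref{lem:thickening}, whose proof applies in any valence.

Define $t\in A^2$ and $u\in A^4$ by $t_v=2v$ and $u_v=v^2$, so that $t^2=4u$. We claim that $1,u,u^2,t,tu,tu^2$ is a basis of $A$. First let $g\in A$ take the same value $g_i$ at $a_i$ and at $-a_i$, for each $i$. The labels $a_i\pm a_j$ are pairwise non-associate primes of $R$, so $a_i^2-a_j^2$ divides $g_i-g_j$. By Newton interpolation, $g$ is a unique $R$-linear combination of $1,u,u^2$. For a general $f\in A$ write $f_{a_i}-f_{-a_i}=4a_ig_i$. In the domain $R/(a_i\pm a_j)$ we have $4a_ig_i=4a_ig_j$ and $4a_i\neq0$. So the $g_i$ define an element $g\in A$ of the kind just considered, and $f-tg$ is of that kind too. This proves the claim.

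For $n>5$ we take the product of this graph with $n-5$ single edges, labelled by $\beta_l=x+(l+2)y$ for $1\leq l\leq n-5$. The product is an orientable GKM graph satisfying (i). Each $\beta_l$ is a prime of $R$ that divides no other label. Therefore passing to the product with the $l$-th edge replaces $A$ by $A[z_l]/(z_l^2-\beta_lz_l)$. In all cases $A$ is free, and
\[
A/R^+A=\ZZ[t,u,z_1,\dots,z_{n-5}]/(t^2-4u,\ u^3,\ z_1^2,\dots,z_{n-5}^2),
\]
which gives (ii).

For (iii), consider the element
\[
\omega=\prod_{j=1}^3(1+u-a_j^2)\prod_{l=1}^{n-5}(1+\beta_l)\in A.
\]
At each vertex $v$ it agrees modulo $2$ with $\prod_{e\in E_v}(1+\alpha(e))$. On a sphere with primitive label, a class with coefficients in $\ZZ_2$ is determined by its values at the poles \cite[Lemma 3.2]{GKZSW}. On a sphere with label $4a_i$ we may choose the signs so that the labels at both poles coincide, and then both $\omega$ and the class defining $w(\Gamma)$ are pulled back from a point. So $w(\Gamma)$ is the reduction of $\omega$.

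Suppose finally that an integer GKM manifold $M$ realizes $\Gamma$. By Proposition \ref{prop:necessary}, $H^*(M)=A/R^+A$. On every invariant sphere, $u$ restricts to the square of an integral class of degree two: to that of $(v,w)$ on an edge labelled $v-w$, and to that of a constant on the remaining edges. So $\Sq^2u$ vanishes on all the spheres, and by Proposition \ref{prop:necessary} it vanishes in $H^*_T(M;\ZZ_2)$. In $H^*(M;\ZZ_2)$ we also have $\Sq^2t=t^2=0$ and $\Sq^2z_l=z_l^2=0$. By the Cartan formula $\Sq^2$ is then zero on all of $H^*(M;\ZZ_2)$. But $t^2=4u$, and $u^2$ is part of a basis of $H^8(M)$. This contradicts Lemma \ref{lem:symplectic}.
\end{proof}

\begin{rem}
With the labels $2v$ in place of $4v$, the $5$-valent graph above is that of $\CC P^5$, the projectivization of the tautological bundle over $\HH P^2$. Our graph would belong to the projectivization of an $\mathrm{SU}(2)$-bundle with four times the second Chern class of the tautological one, and no such bundle exists \cite{FG}. Theorem \ref{thm:ten} says that the graph cannot be realized in any other way either.
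\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge Studies in Advanced Mathematics 32, Cambridge University Press, 1993.

\bibitem{Barden} D.~Barden, \emph{Simply connected five-manifolds}, Ann. of Math. (2) 82 (1965), 365--385.

\bibitem{Edmonds} A.~L.~Edmonds, \emph{Orientability of fixed point sets}, Proc. Amer. Math. Soc. 82 (1981), 120--124.

\bibitem{FG} S.~Feder and S.~Gitler, \emph{Mappings of quaternionic projective spaces}, Bol. Soc. Mat. Mexicana (2) 18 (1973), 33--37.

\bibitem{GKZ6} O.~Goertsches, P.~Konstantis and L.~Zoller, \emph{The GKM correspondence in dimension $6$}, arXiv:2210.01856.

\bibitem{GKZSW} O.~Goertsches, P.~Konstantis and L.~Zoller, \emph{On the Stiefel--Whitney classes of GKM manifolds}, arXiv preprint, January 2024.

\bibitem{GKZor} O.~Goertsches, P.~Konstantis and L.~Zoller, \emph{On orientability, Poincar\'e duality, and connectivity of GKM graphs}, arXiv:2608.26999.

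\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

\bibitem{GZ} V.~Guillemin and C.~Zara, \emph{1-skeleta, Betti numbers, and equivariant cohomology}, Duke Math. J. 107 (2001), 283--349.

\bibitem{LMS} R.~K.~Lashof, J.~P.~May and G.~B.~Segal, \emph{Equivariant bundles with abelian structural group}, Contemp. Math. 19 (1983), 167--176.

\bibitem{Smale} S.~Smale, \emph{On the structure of $5$-manifolds}, Ann. of Math. (2) 75 (1962), 38--46.

\end{thebibliography}

\end{document}
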